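# The Constant Term of Lossy Source Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest codebook that keeps the distortion below a threshold with a prescribed probability. The logarithm of its size is known up to an unspecified bounded term, and this work evaluates that term. For regular discrete memoryless sources with positive dispersion we confine it to an explicit interval. In the non-lattice case the interval has length $1-\gamma\approx0.42$ nats, where $\gamma$ is Euler's constant, and its location involves a reverse water-filling over codeword compositions. For the quadratic-Gaussian source we determine the term exactly, and show that random coding is optimal to within $o(1)$ nats. The converse rests on a geometric inequality: spherical caps of a fixed angle and total measure $t$ leave at least $e^{-t}-o(1)$ of a high-dimensional sphere uncovered, however they are placed.

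## I. Introduction

A memoryless source can be described with distortion $D$ at any rate above its rate-distortion function $R$, provided that the block length $n$ is large. At finite $n$, one may require the distortion of a block to exceed $D$ with probability at most $\varepsilon\in(0,1)$. Let $M^*(n)$ be the smallest number of codewords that meets this requirement. Let $Q$ be the Gaussian tail function, $\phi$ the standard Gaussian density, and $\tau=Q^{-1}(\varepsilon)$. Logarithms are natural.

Ingber and Kochman [1], and independently Kostina and Verdú [2], showed that
$$\log M^*(n)=nR+\sqrt{nV}\,\tau+O(\log n),$$
where $V$ is the dispersion. The logarithmic term was settled recently:
$$\log M^*(n)=nR+\sqrt{nV}\,\tau+\tfrac12\log n+O(1).\tag{1}$$
Tan [3] proved (1) for every discrete memoryless source (DMS) at every interior distortion level. As he notes, the quadratic-Gaussian case follows from bounds of Mahmood [4].

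We ask what the $O(1)$ term is. In channel coding, Moulin [5] located the corresponding term to within a few nats. At this precision the two classical tools of source coding no longer agree. If distortion balls have total measure $t$, counting shows that a fraction at least $1-t$ is uncovered, whereas random balls leave $e^{-t}$ uncovered. After averaging over the source, this discrepancy is worth $1-\gamma$ nats.

Our results are the following. For a regular DMS with $V>0$, Theorem 1 replaces the $O(1)$ in (1) by explicit upper and lower bounds. In the non-lattice case they differ by exactly $1-\gamma$. For a Gaussian source of variance $\sigma^2$, Theorem 2 closes this gap as well. With $\Delta=D/\sigma^2$,
$$\log M^*(n)=nR+\sqrt{\tfrac n2}\,\tau+\tfrac12\log n+\tfrac12\log\big(2\pi\Delta(1-\Delta)\big)-\frac{\tau^2+2}{6}-\gamma+o(1).\tag{2}$$
We do not determine the exact constant for a DMS. Also, the $O(1)$ statement of [3] holds under weaker assumptions than our Theorem 1.

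Several earlier works are close in method. Estimates of distortion balls within a type class go back to Zhang, Yang and Wei [6], and we use the reverse change of measure that underlies the converses in [2] and [3]. Two ISIT 2017 papers of Moulin also stated refined bounds for this problem, but [3] gives counterexamples to their ball estimates.

The covering problem behind (2) goes back to Erdős, Few and Rogers [7]. Hoehner and Kur [8] used Šidák's inequality to show that $M$ equal caps of total measure one cover at most $1-e^{-1}+o(1)$ of the sphere, provided that they come in antipodal pairs, $M\to\infty$ and $\log M=o(\sqrt n)$. They left open both the removal of antipodality and the extension to larger $M$. Source coding needs exponentially many caps with no symmetry, and this is the case we settle.

## II. Main Result for Discrete Memoryless Sources

Let $p$ be a positive distribution on $\mathcal X=\{1,\dots,L\}$, let $\mathcal Y$ be finite, and let $d:\mathcal X\times\mathcal Y\to[0,\infty)$. Assume that $E\min_y d(X,y)<D<\min_y E\,d(X,y)$, so that $R>0$. A word $\mathbf y$ *covers* $\mathbf x$ if
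$$S(\mathbf x,\mathbf y):=\sum_{i=1}^n d(x_i,y_i)-nD\le0 .$$

Let $\lambda=-\partial R/\partial D>0$, let $q$ be an optimal reproduction distribution, and let $\mathcal Y_0$ be its support. Define
$$\jmath(x)=-\log\sum_y q(y)e^{-\lambda(d(x,y)-D)},\qquad W(x|y)=\frac{p(x)\,e^{\jmath(x)-\lambda(d(x,y)-D)}}{s(y)},$$
where $s(y)$ normalizes $W(\cdot|y)$. We use the following standard facts [3, Lemma 2]. We have $E\jmath(X)=R$ and $s(y)\le1$, with equality on $\mathcal Y_0$. Under the law $q(y)W(x|y)$, the source letter has distribution $p$ and the mean distortion is $D$. The dispersion is $V=\operatorname{Var}\jmath(X)$, and we put $\mu_3=E(\jmath(X)-R)^3$.

We call the source *regular* if $q$ is unique and $s(y)<1$ for $y\notin\mathcal Y_0$.

**The constant $\kappa$.** Put
$$\mathbf e(x)=(1\{x=i\}-p(i))_{i<L},\qquad \xi(x,y)=(\mathbf e(x),\,d(x,y)-D)\in\mathbb R^L.$$
Then $\jmath(x)-R=b\cdot\mathbf e(x)$ with $b=(\jmath(i)-\jmath(L))_{i<L}$. Under $q(y)W(x|y)$, let
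$$\Sigma_p=\operatorname{Cov}\mathbf e(X),\quad \Sigma=E\operatorname{Cov}(\xi|Y),\quad m_y=E[\xi|Y=y],\quad \mathcal M=\operatorname{span}\{m_y:y\in\mathcal Y_0\}.$$
Both matrices are positive definite (Section III-A). We write $\varphi_p$ and $\varphi_\Sigma$ for the centered Gaussian densities with these covariances.

Let $Z_*$ be an $N(0,\Sigma_p)$ vector conditioned on $b\cdot Z_*=\sqrt V\tau$. It models the source types that are on the verge of being covered. Let $\zeta=\Sigma^{-1/2}(Z_*,0)$, let $\Pi$ be the orthogonal projection onto $\Sigma^{-1/2}\mathcal M$, and let $\beta_i$ be the eigenvalues of $\operatorname{Cov}(\Pi\zeta)$. Define
$$\kappa=\frac12\log\frac{\det\Sigma_p}{2\pi\det\Sigma}+\frac{L-2+\tau^2}{2}-\frac12E|\zeta-\Pi\zeta|^2-\sum_i\rho(\beta_i),\tag{3}$$
where $\rho(\beta)=\beta/2$ for $\beta\le1$ and $\rho(\beta)=(1+\log\beta)/2$ for $\beta\geq1$.

**Lattice parameters.** A finite set of reals, not all zero, has *span* $h>0$ if it generates the group $h\mathbb Z$, and span $0$ if it generates a dense group. Let $\eta$ be the span of the differences $\jmath(x)-\jmath(x')$. Let $h$ be the span of the numbers
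$$d(x,y)-d(x',y)-d(x,y')+d(x',y'),\qquad x,x'\in\mathcal X,\quad y,y'\in\mathcal Y_0.\tag{4}$$
With $f(u)=e^{\lambda u}1\{u\le0\}$, put $\omega(u)=1/\lambda$ if $h=0$, and $\omega(u)=h\sum_{j\in\mathbb Z}f(u+jh)$ if $h>0$. Let $\omega_n^+$ and $\omega_n^-$ be the largest and smallest values of $\omega(S(\mathbf x,\mathbf y))$ over $\mathcal X^n\times\mathcal Y^n$. They are bounded away from $0$ and $\infty$, and their ratio is at most $e^{\lambda h}$.

**Theorem 1.** *For a regular DMS with $V>0$ and any $\varepsilon\in(0,1)$,*
$$\log M^*(n)=nR+\sqrt{nV}\,\tau+\tfrac12\log n+\frac{\mu_3}{6V}(\tau^2-1)-\kappa+r_n,\tag{5}$$
*where*
$$-1-\log\omega_n^+-\tfrac\eta2-o(1)\;\le\; r_n\;\le\;-\gamma-\log\omega_n^-+\tfrac\eta2+o(1).\tag{6}$$
*In particular, if $h=\eta=0$, then $\log\lambda-1-o(1)\le r_n\le\log\lambda-\gamma+o(1)$.*

The proof follows the method of types, as in [1]. At the present precision, however, we cannot afford a separate codebook for each type. Types that differ by $n^{-1/2}$ prefer different codeword compositions, and one codebook has to serve all of them. The last term of (3) is the price of the best compromise.

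For a source word $\mathbf x$ and a reproduction word $\mathbf y$, put
$$Z=\frac1{\sqrt n}\sum_i\mathbf e(x_i),\qquad J=\sum_i\jmath(x_i)=nR+\sqrt n\,b\cdot Z,\qquad w(\mathbf y)=\frac1{\sqrt n}\sum_{i:\,y_i\in\mathcal Y_0}m_{y_i}.$$
Let $\pi(\mathbf x,\mathbf y)$ be the fraction of the type class of $\mathbf x$ that $\mathbf y$ covers. By Hoeffding's inequality, $\Pr\{|Z|>\log n\}=o(1/n)$.

**Proposition 1 (Covered fraction of a type).** *The following hold uniformly over $|Z|\le\log n$.*

1. *Uniformly over $\mathbf y\in\mathcal Y_0^n$ with $|w(\mathbf y)|\le\log^2n$,*
$$\pi(\mathbf x,\mathbf y)=(1+o(1))\,\frac{e^{-J}\,\omega(S(\mathbf x,\mathbf y))}{\sqrt n}\cdot\frac{\varphi_\Sigma((Z,0)-w(\mathbf y))}{\varphi_p(Z)}.$$
2. *Uniformly over all $\mathbf y\in\mathcal Y^n$,*
$$\pi(\mathbf x,\mathbf y)\le\frac{e^{-J}\,\omega_n^+}{\sqrt n}\cdot\frac{\varphi_\Sigma((Z,0)-w(\mathbf y))+o(1)}{\varphi_p(Z)}.$$

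The next lemma takes the place of the rate redundancy lemma of [1].

**Lemma 1 (Refined rate redundancy).** *Let $U$ be independent of the source, with $e^U$ either uniform on $(0,1)$ or unit exponential. Thus $EU=-1$ or $EU=-\gamma$, respectively. Let $c_n$ be bounded. Suppose that, for a fixed $C$,*
$$|\Psi_n(z)|\le C(1+|z|^2),\qquad|\nabla\Psi_n(z)|\le C(1+|z|).$$
*Then*
$$\Pr\{J+U-\Psi_n(Z)>nR+\sqrt{nV}\tau+c_n\}=\varepsilon+\frac{\phi(\tau)}{\sqrt{nV}}\Big[\frac{\mu_3}{6V}(\tau^2-1)+EU-E\Psi_n(Z_*)-c_n+\theta_n\Big],$$
*where $\limsup|\theta_n|\le\eta/2$.*

**Lemma 2 (Water-filling).** *There is a Gaussian law $\mu_*$ on $\mathcal M$, possibly degenerate, for which $g(z)=\int\varphi_\Sigma((z,0)-w)\,\mu_*(dw)$ satisfies*
$$E\log\frac{g(Z_*)}{\varphi_p(Z_*)}=\kappa,\qquad E\,\frac{\varphi_\Sigma((Z_*,0)-w)}{g(Z_*)}\le1\quad\text{for all }w\in\mathcal M .$$

Lemma 2 is proved in Section III-B. Proposition 1 and Lemma 1 are proved in Section V.

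**Proof of Theorem 1.** Let $\log M$ equal the right side of (5), with $r_n$ replaced by a bounded sequence $r$. Rounding $M$ to an integer changes $r$ by $o(1)$. Let $P_e$ denote the excess distortion probability.

*Achievability part.* Generate the codewords independently as follows. Draw $w$ from $\mu_*$. If $|w|\le\frac12\log^2n$, choose a type on $\mathcal Y_0$ whose words have $w(\mathbf y)=w+O(n^{-1/2})$, and draw the codeword uniformly from its type class. Such a type exists by Section III-A. For larger $w$, use any word.

By symmetry, a uniform word from the type class of $\mathbf y$ covers $\mathbf x$ with probability $\pi(\mathbf x,\mathbf y)$. The discarded values of $w$ have probability at most $e^{-c\log^4n}$, while $g(Z)\ge e^{-C\log^2n}$ when $|Z|\le\log n$. So by part 1 of Proposition 1, each codeword covers such an $\mathbf x$ with probability at least
$$(1-o(1))\,n^{-1/2}\,\omega_n^-\,e^{-J+\Psi(Z)},\qquad \Psi=\log(g/\varphi_p).$$

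Take $e^U$ exponential, so that $e^{-t}=\Pr\{U>\log t\}$. Averaging over the codebook gives
$$E P_e\le\Pr\{J+U-\Psi(Z)>\log M-\tfrac12\log n+\log\omega_n^--o(1)\}+o(1/n).$$
The function $\Psi$ is a quadratic polynomial, and $E\Psi(Z_*)=\kappa$. Lemma 1 therefore gives
$$EP_e\le\varepsilon+\frac{\phi(\tau)}{\sqrt{nV}}\Big[-\gamma-\log\omega_n^-+\tfrac\eta2-r+o(1)\Big].$$
If $r$ exceeds $-\gamma-\log\omega_n^-+\eta/2$ by a fixed amount, some codebook has $P_e<\varepsilon$ for all large $n$.

*Converse part.* Take any codebook $\mathbf y_1,\dots,\mathbf y_M$, fix $\delta>0$, and put
$$g_n(z)=\frac1M\sum_{j}\varphi_\Sigma((z,0)-w(\mathbf y_j)),\qquad\Psi_n=\log\frac{g_n+\delta}{\varphi_p}.$$
The functions $g_n$ and their gradients are uniformly bounded, so $\Psi_n$ meets the conditions of Lemma 1.

Given its type, the source word is uniform on the type class. It is therefore uncovered with probability at least $(1-\sum_j\pi(\mathbf x,\mathbf y_j))_+$. Take $e^U$ uniform, so that $(1-t)_+=\Pr\{U>\log t\}$. Part 2 of Proposition 1 gives, for large $n$,
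$$P_e\ge\Pr\{J+U-\Psi_n(Z)>\log M-\tfrac12\log n+\log\omega_n^+\}-o(1/n).$$

We have $g_n+\delta\le(g_n/g+\sqrt\delta)(g+\sqrt\delta)$, and $E[g_n(Z_*)/g(Z_*)]\le1$ by Lemma 2. Jensen's inequality then yields
$$E\Psi_n(Z_*)\le\log(1+\sqrt\delta)+E\log\frac{g(Z_*)+\sqrt\delta}{\varphi_p(Z_*)}=:\kappa_\delta .$$
This bound does not depend on the codebook, and $\kappa_\delta\to\kappa$ as $\delta\to0$ by monotone convergence. By Lemma 1,
$$P_e\ge\varepsilon+\frac{\phi(\tau)}{\sqrt{nV}}\Big[-1-\log\omega_n^+-\tfrac\eta2-r-(\kappa_\delta-\kappa)-o(1)\Big].$$
Suppose that $r$ is below $-1-\log\omega_n^+-\eta/2$ by a fixed amount. Choosing $\delta$ small gives $P_e>\varepsilon$ for all large $n$, for every codebook with at most $M$ words. ∎

## III. The Constant Term: Properties and Evaluation

### A. Nondegeneracy

The numbers (4) are not all zero. Otherwise $d(x,y)$ would be a function of $x$ plus a function of $y$ on $\mathcal X\times\mathcal Y_0$. Then $W(\cdot|y)$ would not depend on $y\in\mathcal Y_0$, and we would have $R=0$.

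Since $W$ has full support, a null vector of $\Sigma$ with nonzero last coordinate would give the same decomposition of $d$. A null vector with zero last coordinate must vanish. Hence $\Sigma$ is positive definite. So is $\Sigma_p$, because $p$ is positive.

Next, the map $v\mapsto\sum_yv(y)m_y$ is a bijection from the sum-zero vectors on $\mathcal Y_0$ onto $\mathcal M$. It is onto because $\sum_y q(y)m_y=0$. If $v$ is in its kernel, then for small $\delta$ the law $(q+\delta v)(y)W(x|y)$ has source marginal $p$ and distortion $D$. Its mutual information is $E\log(W/p)=R$, so uniqueness of $q$ forces $v=0$.

### B. A Variational Representation

**Proof of Lemma 2.** Choose orthonormal coordinates on $\Sigma^{-1/2}\mathcal M$ that diagonalize $\operatorname{Cov}(\Pi\zeta)$, with origin at $E\Pi\zeta$. The coordinates $x_i$ of $\Pi\zeta$ are independent $N(0,\beta_i)$ variables. If $w_i$ are the coordinates of $\Sigma^{-1/2}w$, then
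$$\varphi_\Sigma((Z_*,0)-w)=\frac{e^{-|\zeta-\Pi\zeta|^2/2}}{\sqrt{(2\pi)^L\det\Sigma}}\prod_ie^{-(x_i-w_i)^2/2}.$$

Put $\bar\beta_i=\max(\beta_i,1)$, and let the $w_i$ be independent $N(0,\bar\beta_i-1)$ variables under $\mu_*$. The $i$th factor then averages to $\bar\beta_i^{-1/2}e^{-x_i^2/(2\bar\beta_i)}$, whose expected logarithm is $-\rho(\beta_i)$. Together with $E[Z_*^T\Sigma_p^{-1}Z_*]=L-2+\tau^2$, this gives the first claim.

The expectation in the second claim factors over $i$. The $i$th factor is $1$ if $\beta_i\ge1$. If $\beta_i<1$, it is $E e^{x_iw_i-w_i^2/2}=e^{(\beta_i-1)w_i^2/2}\le1$. ∎

By Jensen's inequality, $\kappa$ is therefore the maximum of
$$E\log\frac{\int\varphi_\Sigma((Z_*,0)-w)\,\mu(dw)}{\varphi_p(Z_*)}$$
over all laws $\mu$ on $\mathcal M$. This is a Gaussian rate-distortion problem for the source type itself. The compositions should be spread along the directions with $\beta_i>1$ and held fixed along the others.

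### C. Some Special Cases

1. **Random codebooks.** Suppose that the codewords are i.i.d. with an arbitrary law on $\mathcal Y^n$, and let $\bar\pi=E\pi(\mathbf x,\mathbf Y)$. By convexity, the mean uncovered fraction of the type class of $\mathbf x$ is at least $(1-\bar\pi)^M\ge e^{-M\bar\pi}-1/M$. The converse proof then applies with $e^U$ exponential. So when $\eta=0$ and $\omega_n^+=\omega_n^-$, the upper bound in (6) is exact for the best such ensemble.

2. **Hamming distortion, $L\ge3$.** For $0<D<(L-1)\min_xp(x)$ the source is regular, and $\jmath(x)$ equals $-\log p(x)$ plus a constant. Here $\Pi\zeta=\zeta$ and $h=1$. Writing $\{\cdot\}$ for the fractional part,
$$\lambda=\log\frac{(L-1)(1-D)}{D},\qquad\omega_n^+=\omega_n^-=\frac{e^{-\lambda\{nD\}}}{1-e^{-\lambda}}.$$
If the numbers $\log(p(x)/p(x'))$ are not all commensurable, the interval in (6) again has length $1-\gamma$.

3. **Binary source, Hamming distortion.** Write $p=p(1)<1/2$, let $0<D<p$, and put $q_1=(p-D)/(1-2D)$. Then
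$$\kappa=\frac{\tau^2}2+\frac12\log\frac{p(1-p)}{8\pi D^2(1-D)^2q_1(1-q_1)} .$$
Here $h=2$ and $\eta=\log\frac{1-p}p$, and the interval has the larger length $1-\gamma+\lambda+\eta$.

## IV. Gaussian Source with Quadratic Distortion Measure

Now let the source be i.i.d. $N(0,\sigma^2)$ with $d(x,y)=(x-y)^2$. For $0<D<\sigma^2$ we have $R=\frac12\log(\sigma^2/D)$.

**Theorem 2.** *The expansion (2) holds for every $\varepsilon\in(0,1)$ and $0<D<\sigma^2$.*

Counting alone would give (2) as a lower bound with $-1$ in place of $-\gamma$. The next proposition, proved in Section VI, removes this loss. Let $\Omega_n(a)$ be the normalized measure of a cap $\{x:\langle x,u\rangle\ge a\}$ on the unit sphere of $\mathbb R^n$.

**Proposition 2 (Partial covering).** *Let $I\subset(0,1)$ be compact. There is a constant $C_I$ such that, for all $n\geq2$, $M\geq1$, $a\in I$ and unit vectors $u_1,\dots,u_M$, a uniform point $X$ of the sphere satisfies*
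$$\Pr\{\langle X,u_i\rangle<a\text{ for all }i\}\ \ge\ e^{-M\Omega_n(a)}-C_I(\log n)^{-1/6}.$$

An analogue of this proposition for type classes would close the gap $1-\gamma$ in Theorem 1. We have not been able to prove one.

**Proof of Theorem 2.** Scale so that $\sigma=1$. The energy $T=|\mathbf x|^2$ is $\chi^2_n$-distributed and independent of the direction of $\mathbf x$. By the Edgeworth expansion [11, XVI.4], its upper $\varepsilon$-quantile is
$$t_n=n+\sqrt{2n}\,\tau+\tfrac23(\tau^2-1)+o(1).$$
By Stirling's formula, its density is $O(n^{-1/2})$ everywhere, and equals $(\phi(\tau)+o(1))/\sqrt{2n}$ for $|T-t_n|\le n^{1/4}$.

For $T>nD$, a word of norm $\varrho>0$ covers $\mathbf x$ exactly when the cosine of the angle between them is at least
$$a_\varrho(T)=\frac{T+\varrho^2-nD}{2\varrho\sqrt T}=a(T)+\frac{(\sqrt{T-nD}-\varrho)^2}{2\varrho\sqrt T},\qquad a(T):=\sqrt{1-\frac{nD}{T}}.\tag{7}$$
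The zero word covers no such $\mathbf x$. Uniformly for $a$ in compact subsets of $(0,1)$, Shannon's estimate [12] gives
$$\Omega_n(a)=(1+o(1))\,\frac{(1-a^2)^{(n-1)/2}}{a\sqrt{2\pi n}}.$$
Hence $B_n:=-\log\Omega_n(a(t_n))$ satisfies
$$B_n=\frac{n-1}2\log\frac{t_n}{nD}+\frac12\log\big(2\pi n(1-D)\big)+o(1).$$
Since $\frac n2\log(t_n/n)=\sqrt{n/2}\,\tau-(\tau^2+2)/6+o(1)$, the claim (2) says that $\log M^*(n)=B_n-\gamma+o(1)$.

Let $\log M=B_n+r+o(1)$ with $r$ fixed, and write $T=t_n+v$. Uniformly for $|v|\le n^{1/4}$,
$$M\Omega_n(a(T))=(1+o(1))\,e^{r-v/2}.\tag{8}$$
If $P_e(T)$ is the conditional excess distortion probability, then $P_e-\varepsilon=E[P_e(T)-1\{v>0\}]$. We will also use the identity
$$\int_{\mathbb R}\big(\exp(-e^{r-v/2})-1\{v>0\}\big)\,dv=-2(r+\gamma).\tag{9}$$
It holds because $\exp(-e^{r-v/2})=\Pr\{v>2(r-U)\}$ when $e^U$ is exponential.

*Achievability part.* Draw the codewords independently and uniformly from the sphere with $\varrho^2=t_n-nD$. The mean of $P_e(T)$ is then at most $\exp(-M\Omega_n(a_\varrho(T)))$.

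For $|v|\le n^{1/4}$, (7) gives $a_\varrho(T)=a(T)+O(v^2/n^2)$, so (8) holds for $a_\varrho$ as well. The function $a_\varrho$ is increasing for $T\ge t_n-nD$, and smaller values of $T$ have exponentially small probability. So the range $v<-n^{1/4}$ contributes $o(n^{-1/2})$ to $P_e-\varepsilon$. The range $v>n^{1/4}$ contributes a nonpositive amount. Dominated convergence and (9) give
$$\limsup_n\sqrt{2n}\,(EP_e-\varepsilon)\le-2\phi(\tau)(r+\gamma),$$
which is negative when $r>-\gamma$.

*Converse part.* Take any codebook. By (7), the directions that one codeword covers at energy $T$ lie in a cap with parameter $a(T)$. Fix $B>0$ and split the range of $v$.

- For $v<-B$, use $P_e(T)\ge0$.
- For $|v|\le B$, Proposition 2 and (8) give $P_e(T)\ge\exp(-e^{r-v/2})-o(1)$, uniformly.
- For $v>B$, use $P_e(T)-1\ge-M\Omega_n(a(T))$. By (8) and the monotonicity of $a(T)$, this range contributes at least $-Ce^{-B/2}n^{-1/2}-o(n^{-1/2})$, with $C$ independent of $B$.

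Letting $n\to\infty$ and then $B\to\infty$, we obtain from (9)
$$\liminf_n\sqrt{2n}\,(P_e-\varepsilon)\ge-2\phi(\tau)(r+\gamma),$$
which is positive when $r<-\gamma$. ∎

## V. Proofs of the Type Estimates

Both proofs use the following summation lemma.

**Lemma 3.** *Fix a nonzero $a\in\mathbb R^\ell$ whose entries have span $h'$, and a positive definite matrix $\Gamma$. Let $F$ be either $f$ or the indicator of a fixed bounded interval. Let $\nu_u$ be Lebesgue measure if $h'=0$, and $h'$ times counting measure on $u+h'\mathbb Z$ otherwise. Let $G\sim N(k_0,n\Gamma)$ have density $g_0$, and let $g_1$ be the density of $a\cdot G+u$. Then, uniformly over $k_0$ and $u$ with $|a\cdot k_0+u|\le\sqrt n\log^3n$,*
$$\sum_{k\in\mathbb Z^\ell}g_0(k)F(a\cdot k+u)=g_1(0)\Big(\int F\,d\nu_u+o(1)\Big).$$

**Proof.** We have $g_1(0)\ge e^{-C\log^6n}$. So the terms with $|k-k_0|>\sqrt n\log^4n$ or $|a\cdot k+u|>\log^7n$ are negligible. Near the remaining points, $|\nabla\log g_0|=O(n^{-1/2}\log^4n)$.

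Assume that $a_\ell\ne0$, and write $k=(k',k_\ell)$ and $a=(a',a_\ell)$. Let $\bar g(k')$ be the value of $g_0$ at the real point above $k'$ on the hyperplane $a\cdot k+u=0$. Up to negligible terms and a factor $1+o(1)$, the sum equals
$$\sum_{k'}\bar g(k')\,\tilde F(a'\cdot k'+u),\qquad \tilde F(t)=\sum_{j\in\mathbb Z}F(t+ja_\ell).$$
If $\ell=1$, this is the claim.

Otherwise, partition $\mathbb Z^{\ell-1}$ into cubes of side $\lfloor n^{1/4}\rfloor$. On each relevant cube, $\bar g$ is constant up to a factor $1+o(1)$. By Weyl's theorem, the points $a'\cdot k'$ of a cube equidistribute modulo $a_\ell$ in the closed subgroup that they generate. The function $\tilde F$ is periodic and has bounded variation on a period. Its average over the cube is therefore $|a_\ell|^{-1}\int F\,d\nu_u+o(1)$, uniformly in the shift. Finally,
$$|a_\ell|^{-1}\sum_{k'}\bar g(k')=(1+o(1))\,|a_\ell|^{-1}\int\bar g=(1+o(1))\,g_1(0).\qquad∎$$

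**Proof of Proposition 1.** Let $\mathcal T$ be the type class of $\mathbf x$. Let $E_{\mathbf y}$ denote expectation when the letters $X_i\sim W(\cdot|y_i)$ are independent. The definition of $W$ gives
$$p^n(\mathcal T)\,\pi(\mathbf x,\mathbf y)=e^{-J}\prod_is(y_i)\cdot E_{\mathbf y}\big[f(S(\mathbf X,\mathbf y))\,1\{\mathbf X\in\mathcal T\}\big].\tag{10}$$
By Stirling's formula, uniformly for $|Z|\le\log n$,
$$p^n(\mathcal T)=(1+o(1))\,n^{-(L-1)/2}\varphi_p(Z).\tag{11}$$

Consider first $\mathbf y\in\mathcal Y_0^n$ with $|w|\le\log^2n$, where $w=w(\mathbf y)$. By Section III-A, the letter counts of $\mathbf y$ are $n_y=nq(y)+O(\sqrt n\log^2n)$. The table of joint counts $(N(x,y))_{x<L,\,y\in\mathcal Y_0}$ has independent multinomial columns.

Let $\tilde N$ be a Gaussian table with the same mean and with independent columns of covariance $nq(y)\operatorname{Cov}(\mathbf e(X)|Y=y)$. By Stirling's formula, the probability of any table within $\sqrt n\log^3n$ of the mean is $1+o(1)$ times the density of $\tilde N$ there. All other tables together have weight at most $e^{-c\log^6n}$ under either expression. This is negligible against the main term (12) below, which is at least $e^{-C\log^4n}$.

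Make the unimodular change of variables to the row sums and the vector $k$ of entries outside the last column. The event $\mathbf X\in\mathcal T$ fixes the row sums. Given the row sums, $S=a\cdot k+u$, where the entries of $a$ generate the same group as (4), and $u\equiv S(\mathbf x,\mathbf y)$ modulo that group. Under $\tilde N$, the conditional law of $k$ is Gaussian with covariance $n\Gamma$ for a fixed $\Gamma$, and the conditional mean of $S$ is $O(\sqrt n\log^2n)$.

Lemma 3 now shows that the expectation in (10) is $(1+o(1))\,\omega(u)$ times the joint Gaussian density of the row sums and $S$, evaluated at $S=0$. Under $\tilde N$, the vector $\sum_i\xi(X_i,y_i)$ has mean $\sqrt n\,w$ and covariance $n\Sigma$. So the expectation equals
$$(1+o(1))\,\omega(S(\mathbf x,\mathbf y))\,n^{-L/2}\,\varphi_\Sigma((Z,0)-w).\tag{12}$$
Together with (10) and (11), this proves part 1.

For part 2, we bound the product of $\prod_i s(y_i)$ and the expectation in (10). There are three cases.

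- If $\mathbf y$ has more than $\log^2n$ letters outside $\mathcal Y_0$, regularity gives $\prod_is(y_i)=o(n^{-L/2})$.
- Suppose that it has at most $\log^2n$ such letters and $|w|>\log^2n$. Outcomes with $S<-\log^2n$ contribute at most $e^{-\lambda\log^2n}$. For every other contributing outcome, $n^{-1/2}\sum_i\xi(X_i,y_i)$ is at distance at least $\frac12\log^2n$ from its mean. By Hoeffding's inequality, the expectation is $o(n^{-L/2})$.
- In the remaining case, condition on the source letters at the positions where $y_i\notin\mathcal Y_0$, and repeat the calculation above on the other positions. The row sums and the threshold move by $O(\log^2n)$, which changes the Gaussian density by a factor $1+o(1)$. The factor $\omega$ is at most $\omega_n^+$.

Since $\varphi_\Sigma$ is bounded and $\omega_n^+$ is bounded below, part 2 follows. ∎

**Proof of Lemma 1.** Put $J_0=nR+\sqrt{nV}\tau+c_n'$. If $\eta=0$, take $c_n'=0$. Otherwise take $|c'_n|\le\eta$ such that $J_0$ is midway between two points of $n\jmath(L)+\eta\mathbb Z$. The Edgeworth expansion holds at every point in the non-lattice case and at midpoints in the lattice case [11, XVI.4, Theorems 1 and 2]. It gives
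$$\Pr\{J>J_0\}=\varepsilon+\frac{\phi(\tau)}{\sqrt{nV}}\Big[\frac{\mu_3}{6V}(\tau^2-1)-c_n'+o(1)\Big].\tag{13}$$

Let $T=J-J_0$. The probability in the lemma equals $\Pr\{J>J_0\}+EK_n(Z,T)$, where
$$K_n(z,t)=\Pr\{t>c_n-c_n'+\Psi_n(z)-U\}-1\{t>0\}.$$
By the Arzelà–Ascoli theorem, it suffices to argue along subsequences on which $c_n-c_n'\to\bar c$ and $\Psi_n\to\Psi$ locally uniformly. Then $E\Psi_n(Z_*)\to E\Psi(Z_*)$. Also, $K_n$ converges locally uniformly to a function $K$ that is continuous off $\{t=0\}$.

Let $\nu$ be Lebesgue measure if $\eta=0$, and $\eta$ times counting measure on $\eta(\mathbb Z+\frac12)$ otherwise. For fixed $\vartheta\in\mathbb R^{L-1}$, the function $e^{\vartheta\cdot z}\varphi_p(z)$ is a multiple of a shifted Gaussian density. Apply (11) and Lemma 3 to the letter counts, with $a=b$. For each bounded interval $I$, uniformly in $|j|\le\log^3n$, we get
$$E\big[e^{\vartheta\cdot Z};\ T\in j+I,\ |Z|\le\log n\big]=\frac{\phi(\tau)}{\sqrt{nV}}\Big(\nu(j+I)\,Ee^{\vartheta\cdot Z_*}+o(1)\Big).\tag{14}$$
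By the continuity theorem for moment generating functions, the law of $(Z,T)$, multiplied by $\sqrt{nV}/\phi(\tau)$, converges vaguely to $\operatorname{Law}(Z_*)\otimes\nu$.

It remains to control the tails. Since $U$ has exponential tails, the region where $|Z|>\log n$ or $|T|>\log^3n$ contributes $o(n^{-1/2})$ to $EK_n$. Elsewhere we use $|K_n(z,t)|\le C(1+|z|^4)/(1+t^2)$, which follows from Chebyshev's inequality. By (14),
$$E\big[e^{|Z|};\ T\in[j,j+1),\ |Z|\le\log n\big]\le Cn^{-1/2}$$
uniformly in $|j|\le\log^3 n$. So the contribution of $|Z|+|T|>B$ to $\sqrt n\,EK_n$ vanishes as $n\to\infty$ and then $B\to\infty$. Since $\nu\{0\}=0$, we conclude that
$$\frac{\sqrt{nV}}{\phi(\tau)}\,EK_n(Z,T)\to E\int K(Z_*,t)\,\nu(dt).$$

For every real $x$, the integral $\int(1\{t>x\}-1\{t>0\})\,\nu(dt)$ is within $\eta/2$ of $-x$. The limit is therefore within $\eta/2$ of $EU-E\Psi(Z_*)-\bar c$. Adding (13) proves the lemma. ∎

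## VI. Proof of the Partial Covering Proposition

We take two nearby random points $X^+$ and $X^-$, placed symmetrically about their midpoint. Seen from the midpoint, the event that a cap misses both points is a symmetric slab, although the caps themselves have no symmetry. Šidák's inequality then shows that both points are uncovered with probability at least about $e^{-2t}$. At a suitable distance the two points decouple, which lets us take a square root.

The comparison of spherical slabs with Gaussian slabs follows Hoehner and Kur [8]. The idea that invariance under small perturbations forces Poisson behavior is suggested by the work of Ruzmaikina and Aizenman [10] on competing particles.

We use Šidák's inequality [9] in the following form. For a standard Gaussian vector $G$, unit vectors $v_i$ and numbers $c_i>0$,
$$\Pr\{|\langle G,v_i\rangle|<c_i\text{ for all }i\}\ge\prod_i(1-2Q(c_i)).\tag{15}$$

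Let $t=M\Omega_n(a)$, and let $\chi$ be the indicator of the uncovered set. We may assume that $n$ is large and that $t\le\log n$, since otherwise the claim is trivial. Constants depend only on $I$. Norms of functions are taken in $L^2$ of the uniform measure.

**Step 1: Choosing the distance.** Let $H_s$ be the heat semigroup generated by the spherical Laplacian. Since $\frac d{ds}\|H_s\chi\|^2=-2\|\nabla H_s\chi\|^2$, we have $\int_0^\infty\|\nabla H_s\chi\|^2ds\le\frac12$. Hence there is a time $s=k/n^2$, with $n^{1/10}\le k\le n^{1/5}$, at which $F=H_s\chi$ satisfies
$$s\,\|\nabla F\|^2\le5/\log n.\tag{16}$$
Note that $0\le F\le1$ and $EF(X)=E\chi(X)$.

Let $X^+$ be uniform, and draw $X^-$ from the heat kernel at time $s$ started at $X^+$. Then $E[\chi(X^-)|X^+]=F(X^+)$. By rotation invariance,
$$X^\pm=Y\cos\Theta\pm Y'\sin\Theta,$$
where $(Y,Y')$ is a uniform orthonormal pair independent of $\Theta\in(0,\pi/2)$.

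Spherical harmonics of degrees one and two have eigenvalues $-(n-1)$ and $-2n$. Therefore
$$E\cos2\Theta=e^{-(n-1)s},\qquad E\cos^22\Theta=\tfrac1n+\tfrac{n-1}ne^{-2ns}.$$
Expanding $x\mapsto e^{-2sx}$ to second order about $n-1$ gives $\operatorname{Var}(\cos2\Theta)\le2(n-1)s^2$. By Chebyshev's inequality,
$$k/4\le n\Theta^2\le k\tag{17}$$
with probability $1-O(1/n)$. Also, $E\Theta^2\le\frac{\pi^2}4E\sin^2\Theta\le\frac{\pi^2}8(n-1)s$.

**Step 2: Decoupling.** At each point of the geodesic from $Y$ to $X^+$, the position and the velocity form a uniform orthonormal pair. The derivative of $F$ along the geodesic therefore has mean square $\|\nabla F\|^2/(n-1)$. By the Cauchy–Schwarz inequality and (16),
$$E\big(F(X^+)-F(Y)\big)^2\le E\Theta^2\,\frac{\|\nabla F\|^2}{n-1}\le\frac9{\log n}.$$

Let $\psi=E[\chi(X^+)\chi(X^-)\,|\,Y,\Theta]$ and $\alpha=(\log n)^{-1/6}$. Then
$$E\frac{\psi}{F(Y)+\alpha}\le E\frac{\chi(X^+)\chi(X^-)}{F(X^+)+\alpha}+\frac{E|F(X^+)-F(Y)|}{\alpha^2}\le E\frac{\chi(X^+)F(X^+)}{F(X^+)+\alpha}+3\alpha\le E\chi+3\alpha .$$
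Since $2\sqrt\psi\le\psi/(F(Y)+\alpha)+F(Y)+\alpha$, we obtain
$$E\sqrt\psi\le E\chi+2\alpha.\tag{18}$$

**Step 3: Discarding atypical caps.** Condition on $\Theta=\theta$, where $\theta$ satisfies (17), and let $y_i=\langle Y,u_i\rangle$. Call cap $i$ *near* if $y_i>a+a\theta^2/4$, *far* if $y_i<a-2\theta^2$, and *typical* otherwise.

The density of $y_i$ is proportional to $(1-y^2)^{(n-3)/2}$. For $y\ge a$ and $\delta>0$ we have $1-(y+\delta)^2\le(1-y^2)(1-2a\delta)$. Hence $\Omega_n(a+\delta)\le e^{-(n-3)a\delta}\,\Omega_n(a)$. By the union bound, a near cap exists with probability at most $te^{-ck}$.

For the far caps, write $Y=X^+\cos\theta+Y''\sin\theta$. Given $X^+$, the vector $Y''$ is a uniform unit vector orthogonal to $X^+$. If $X^+$ lies in cap $i$, then
$$y_i\ge a-\theta^2/2-\theta\,|\langle Y'',u_i\rangle|.$$
For the cap to be far we then need $|\langle Y'',u_i\rangle|>\theta$, which has conditional probability at most $2e^{-(n-1)\theta^2/2}$. The same holds for $X^-$. So some far cap contains $X^+$ or $X^-$ with probability at most $4te^{-ck}$.

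**Step 4: The typical caps.** Now condition on $Y$ as well. For a typical cap, write $u_i=y_iY+\sqrt{1-y_i^2}\,v_i$, where $v_i$ is a unit vector orthogonal to $Y$. The cap misses both points exactly when
$$|\langle Y',v_i\rangle|<b_i:=\frac{a-y_i\cos\theta}{\sqrt{1-y_i^2}\,\sin\theta}.$$
The numerator lies between $a\theta^2/5$ and $3\theta^2$. So, with $m=n-1$,
$$c\sqrt k\le\sqrt m\,b_i\le C\sqrt k .$$
Let $p_i=\Pr\{X^+\in\text{cap }i\mid Y\}$ for every $i$, and put $\Lambda=\sum_{i=1}^Mp_i$. Then $E\Lambda=t$.

Write $Y'=G/|G|$, with $G$ standard Gaussian in $Y^\perp$, and let $\varrho_\pm=\sqrt m\,(1\pm m^{-1/4})$. The norm $|G|$ lies outside $[\varrho_-,\varrho_+]$ with probability at most $Ce^{-c\sqrt m}$. By (15), all typical caps miss both points with conditional probability at least
$$\prod_{i\text{ typical}}\big(1-2Q(\varrho_-b_i)\big)-Ce^{-c\sqrt m}.$$

For a typical cap we also have $p_i\ge Q(\varrho_+b_i)-Ce^{-c\sqrt m}$, together with
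$$e^{-Ck}\le Q(\varrho_+b_i)\le Q(\varrho_-b_i)\le e^{-ck},\qquad\frac{Q(\varrho_-b_i)}{Q(\varrho_+b_i)}=1+O(km^{-1/4}).$$
Since $k\le n^{1/5}$, it follows that $Q(\varrho_-b_i)\le(1+O(n^{-1/20}))\,p_i$. The product is therefore at least $e^{-2(1+\delta_n)\Lambda}$, where $\delta_n=Cn^{-1/20}$.

**Step 5: Conclusion.** Steps 3 and 4 give
$$\psi\ge e^{-2(1+\delta_n)\Lambda}-\mathcal E,$$
where $\mathcal E\ge0$ and $E[\mathcal E\,|\,\Theta=\theta]\le C(1+t)e^{-ck}=O(1/n)$. Hence $\sqrt\psi\ge e^{-(1+\delta_n)\Lambda}-\sqrt{\mathcal E}$. Apply Jensen's inequality to both terms and average over $\Theta$, using the probability bound for (17). This gives
$$E\sqrt\psi\ge e^{-(1+\delta_n)t}-O(n^{-1/2})\ge e^{-t}-O(n^{-1/20}).$$
Together with (18), we obtain $E\chi\ge e^{-t}-O((\log n)^{-1/6})$. ∎
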